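# Critical Gaussian multiplicative chaos: stable fluctuations of the derivative martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of convergence and the fluctuations of the derivative martingale of a $\star$-scale invariant Gaussian field, in every dimension. At cutoff $e^{-t}$, the martingale exceeds its limit $M'$ by $\frac{\ln t}{2\sqrt{\pi dt}}M'$ to leading order. Once this bias is removed, the error multiplied by $\sqrt t$ converges to a totally skewed $1$-stable noise with intensity proportional to $M'$, jointly in the test function and the cutoff. The centering involves one further constant, which we compute in dimension one.

## 1. Introduction

### 1.1. Overview

Kahane's theory of multiplicative chaos [11] gives a meaning to the exponential $e^{\alpha X(x)}dx$ of a log-correlated Gaussian field on $\mathbb R^d$ when $\alpha<\sqrt{2d}$. At $\alpha=\sqrt{2d}$ his construction produces the zero measure. Duplantier, Rhodes, Sheffield and Vargas [6, Theorem 4] showed that the derivative martingale
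$$M'_t(dx)=\big(\sqrt{2d}\,t-X_t(x)\big)e^{\sqrt{2d}X_t(x)-dt}\,dx,$$
where $X_t$ is the field cut off at scale $e^{-t}$, converges almost surely to a positive atomless measure $M'$ with full support.

This paper sharpens their theorem to an asymptotic expansion. Under the same assumptions, we prove that
$$M'_t=M'+\frac{\ln t+2\kappa}{2\sqrt{\pi d\,t}}\,M'-\frac{1}{\sqrt t}\,\mathcal S+o\Big(\frac1{\sqrt t}\Big),\tag{1}$$
in the sense of convergence in law made precise in Theorem 3. Here $\kappa$ is a constant, and $\mathcal S$ is a compensated sum of Poisson atoms of size $\eta$ at position $x$, with intensity $(\pi d)^{-1/2}M'(dx)\,\eta^{-2}d\eta$.

Let us explain the shape of (1). Given $X_t$, the measure $M'$ is a sum of locally dependent masses, one for each cube of side $e^{-t}$. Their tails decay like $1/u$, and their weights add up to a quantity of order $t^{-1/2}$. A $1$-stable limit is therefore natural. However, for a skewed law of index $1$ the tails do not determine the centering. To see that $M'_t$ supplies its main part, one needs the Laplace transform of the critical mass to *second* order, uniformly over the random profiles of the weights. That estimate, Proposition 12, is the main step.

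### 1.2. History and motivation

The construction of [6] has been extended to other normalizations, approximations and reference measures [7, 10, 12, 13, 16, 17]. These works identify the limit, but not the law of the error.

For branching Brownian motion, the analogue of (1) was predicted by Mueller and Munier [15] and proved by Maillard and Pain [14]. For branching random walks it is due to Buraczewski, Iksanov and Mallein [3] and to Hou, Ren and Song [8]. We follow these papers in deducing the fluctuations from a two-term expansion for the limiting mass. Their proofs rest on the branching property, which the Gaussian field lacks.

For critical chaos itself, the first-order tail was found in [1] and [23]. The closest results are two recent ones.

* Wong [24] proves that power variations of $M'$ of order larger than $1$ converge to atomic chaos. He uses Poisson approximation and controls neighbouring cubes directly, as we also do. No compensation is needed in that range.
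* Cai, Chen, Fang and Guo [4] obtain a *symmetric* $1$-stable limit, without centering, for high Fourier coefficients on the circle. Along the way they prove, in dimension one, the rate $t^{-1/4}$ for the truncated derivative martingale and a polynomial rate in the Seneta–Heyde theorem. They also bound the second term of a truncated first moment.

Here we identify that second term (in Laplace form), the exact rate, and the limit law. To our knowledge these are new for Gaussian multiplicative chaos in every dimension.

The use of Williams' decomposition around a marked point is borrowed from the tail expansion of subcritical chaos by Rhodes and Vargas [20]; see also [5]. Finally, the noise $\mathcal S$ already appears in [6, Section 1.2], where it is proposed, without any limit theorem, as a model for nonstandard $c=1$ random surfaces. Theorem 3 shows that the derivative martingale itself produces this object.

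## 2. Setup

### 2.1. Notation

We write $\gamma=\sqrt{2d}$, and $\gamma_{\rm E}$ for Euler's constant. A *test function* is a bounded Borel function with bounded support, and $\mu(f)=\int f\,d\mu$. The letter $\Lambda$ denotes a box $[-\ell,\ell)^d$. Constants $C$ may change from line to line and may depend on the objects declared fixed. The symbols $o_{\mathbb P}$ and $O_{\mathbb P}$ refer to convergence in probability and to tightness.

### 2.2. $\star$-scale invariant kernels

As in [6], let $k$ be a positive definite function of class $C^1$ on $\mathbb R^d$, with $k(0)=1$ and compact support. After a dilation of space, we assume that $k$ vanishes outside the unit ball. Put $L=\|\nabla k\|_\infty$. Let $X$ be the continuous centered Gaussian field with
$$\mathbb E[X_s(x)X_t(y)]=K_{s\wedge t}(x-y),\qquad K_t(x)=\int_0^tk(e^ux)\,du,$$
and let $(\mathcal F_t)$ be its filtration. Set
$$Y_t(x)=\gamma t-X_t(x),\qquad M_t(dx)=e^{dt-\gamma Y_t(x)}dx,\qquad M'_t(dx)=Y_t(x)M_t(dx).$$
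For $\beta>0$, set $V_t(x)=\beta+Y_t(x)$ and
$$\mathcal B_t(x)=\{V_s(x)>0\ \ \forall s\le t\},\qquad Z^\beta_t(dx)=V_t(x)\mathbf 1_{\mathcal B_t(x)}M_t(dx).$$
Given $\Lambda$, let $E_\beta$ be the event that $V_t(x)>0$ for all $t\ge0$ and $x\in\overline\Lambda$.

**Theorem 1** ([6, Theorems 4 and 17, Propositions 5, 14 and 19]).

1. *Almost surely, $M_t\to0$ and $M'_t\to M'$ vaguely. The measure $M'$ is positive and atomless. The mass of a nonempty bounded open set has finite moments of all negative orders.*
2. *For bounded open $A$, the martingale $Z^\beta_t(A)$ is uniformly integrable. Almost surely, $Z^\beta_t$ converges vaguely to a measure $Z^\beta$, and $Z^\beta\uparrow M'$ as $\beta\to\infty$.*
3. *On $E_\beta$, we have $Z^\beta=M'$ on $\Lambda$. Moreover, $\mathbb P(E_\beta)\to1$ as $\beta\to\infty$.*

By a monotone class argument, $\mathbb E[Z^\beta(f)|\mathcal F_t]=Z^\beta_t(f)$ for every test function. Hence $M'_t(f)\to M'(f)$ almost surely. Also, $M'(f_n)\to0$ in probability if the $f_n$ are supported in $\Lambda$ and $\|f_n\|_{L^1}\to0$.

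The field $\widetilde X_t(z)=X_{s+t}(e^{-s}z)-X_s(e^{-s}z)$ is a copy of $X$ independent of $\mathcal F_s$. If $\widetilde M'$ is its critical measure, then
$$M'(f)=\int f(e^{-s}z)\,e^{-\gamma Y_s(e^{-s}z)}\,\widetilde M'(dz).\tag{2}$$
The restrictions of $\widetilde M'$ to two unions of cubes at distance at least $1$ are independent.

Let $\widehat{\mathbb P}_x$ be the law with density $e^{dt-\gamma Y_t(x)}$ on each $\mathcal F_t$. It shifts $X_t(y)$ by $\gamma K_t(y-x)$ and makes $Y_\cdot(x)$ a standard Brownian motion. By the reflection principle, for $\lambda>0$,
$$\widehat{\mathbb P}_x(\mathcal B_t(x))\le\frac{\beta}{\sqrt t},\qquad \widehat{\mathbb E}_x\big[e^{-\lambda V_t(x)};\mathcal B_t(x)\big]\le \frac{C_\lambda(1+\beta)}{(1+t)^{3/2}}.\tag{3}$$

We also use the following standard consequence of chaining and Gaussian concentration.

**(G)** Let $G$ be a continuous Gaussian field on a fixed compact convex set, vanishing at some point, with $\mathbb E[(G(z)-G(z'))^2]\le\theta^2|z-z'|$. Then $\theta^{-1}\|G\|_{C^{1/4}}$ has Gaussian tails, with constants depending only on the set.

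## 3. Fluctuations of the derivative martingale

**Definition 2.** Given $X$, let $(x_i,u_i,\eta_i)_i$ be a Poisson process on $\mathbb R^d\times(0,\infty)^2$ with intensity $(\pi d)^{-1/2}M'(dx)\,du\,\eta^{-2}d\eta$. For $u>0$ and a test function $f$, set
$$\mathcal S_u(f)=\lim_{\delta\to0}\Big(\sum_{u_i\le u,\ \eta_i>\delta}\eta_if(x_i)-\frac{u\ln(1/\delta)}{\sqrt{\pi d}}M'(f)\Big).$$

Given $X$, this process has independent increments in $u$. With
$$\psi(\lambda)=\lambda\ln\lambda+(\gamma_{\rm E}-1)\lambda,\qquad \chi(\lambda)=-\tfrac\pi2|\lambda|-i\lambda\ln|\lambda|+i(1-\gamma_{\rm E})\lambda,$$
Campbell's formula gives
$$\mathbb E[e^{-\mathcal S_u(f)}|X]=e^{uM'(\psi(f))/\sqrt{\pi d}}\quad(f\ge0),\qquad \mathbb E[e^{i\mathcal S_u(f)}|X]=e^{uM'(\chi(f))/\sqrt{\pi d}}.\tag{4}$$

Our main result is the following.

**Theorem 3.** *There is a constant $\kappa=\kappa(k)\in\mathbb R$ with the following property. For $a>0$, set*
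$$\Delta_{t,a}(f)=\sqrt t\,\big(M'(f)-M'_{at}(f)\big)+\frac{\ln t+2\kappa}{2\sqrt{\pi d\,a}}\,M'(f).$$
*For all $a_1,\dots,a_n>0$ and all test functions $f_1,\dots,f_n$,*
$$\big(\Delta_{t,a_l}(f_l)\big)_{l\le n}\ \longrightarrow\ \big(\mathcal S_{1/\sqrt{a_l}}(f_l)\big)_{l\le n}\qquad\text{in law as }t\to\infty.$$
*The convergence is stable, that is, it holds jointly with any $\mathcal F_\infty$-measurable random variable.*

Dividing by $\ln t$ gives the exact rate in Theorem 1.

**Corollary 4.** *For every bounded Borel set $A$,*
$$\frac{\sqrt t}{\ln t}\big(M'_t(A)-M'(A)\big)\longrightarrow\frac{M'(A)}{2\sqrt{\pi d}}\qquad\text{in probability.}$$

The constant $\kappa$ is defined in (10) as a logarithmic moment of the mass seen from a marked point. It is also characterized by the next statement.

**Proposition 5.** *As $\varepsilon\to0$,*
$$1-\mathbb E\big[e^{-\varepsilon M'([0,1]^d)}\big]=\frac{\varepsilon}{\sqrt{2d}}\Big(\ln\frac1\varepsilon+1-\gamma_{\rm E}-\kappa\Big)+o(\varepsilon).$$

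In dimension one, every term of (1) is explicit.

**Proposition 6.** *If $d=1$ and $k$ is smooth and nonnegative, then*
$$\kappa=\gamma_{\rm E}+\ln(\sqrt2\,\pi)+\int_0^1\frac{k(u)-1}{u}\,du.$$

The proofs are in Appendix A. They use three auxiliary lemmas, proved independently in Appendix B.

## 4. Conjectures

The two statements of this section are not proved here and are not used below. The first concerns convolution approximations, for which convergence in probability was established in [16].

**Conjecture 7.** *Theorem 3 remains true when $X_t$ is replaced by a smooth mollification of the field at scale $e^{-t}$, with $\kappa$ depending also on the mollifier.*

The upper tail of $\mathcal S_1$ decays like $1/x$. Along the times $t=2^n$, the Borel–Cantelli heuristic then suggests that Corollary 4 fails almost surely.

**Conjecture 8.** *For every nonempty bounded open set $A$, almost surely,*
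$$\limsup_{t\to\infty}\frac{\sqrt t}{\ln t}\big(M'(A)-M'_t(A)\big)=+\infty.$$

## Appendix A: Proofs

### A.1. The measure seen from a marked point

For a continuous path $b:\mathbb R\to\mathbb R$ of at most linear growth at $-\infty$, and for $y\ne0$, define
$$\langle b\rangle(y)=-\int_{\mathbb R}b_u\,\partial_u\big[k(e^uy)\big]\,du.$$
The weight $-\partial_u[k(e^uy)]$ has integral $1$, vanishes for $u>\ln(1/|y|)$, and is bounded in absolute value by $Le^u|y|$. The function $\langle b\rangle$ is continuous, and $\langle b\rangle(e^{-T}z)=\langle b_{T+\cdot}\rangle(z)$. A path on $\mathbb R_+$ starting at $0$ is extended by $0$ to negative times. Then $\langle b\rangle(y)=\int_0^\infty k(e^uy)\,db_u$, where such integrals are defined by integration by parts.

The Gaussian field
$$\overline Y_t(y)=Y_t(y)-\int_0^tk(e^uy)\,dY_u(0)$$
is uncorrelated with $Y_\cdot(0)$, hence independent of it (compare [6, Lemma 16]). For a path $b$ starting at $0$, put $Y^b_t(y)=\overline Y_t(y)+\int_0^tk(e^uy)\,db_u$. This is the field in which the trajectory at the origin has been replaced by $b$.

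On any compact subset of $\mathbb R^d\setminus\{0\}$ and for large $t$, the difference $Y^b_t-Y_t$ is the fixed continuous function $\langle b\rangle-\langle Y_\cdot(0)\rangle$. Since $M_t\to0$, the derivative martingale built from $Y^b$ converges vaguely on $\mathbb R^d\setminus\{0\}$ to
$$e^{-\gamma\langle b\rangle}N,\qquad\text{where}\quad N=e^{\gamma\langle Y_\cdot(0)\rangle}M'.\tag{5}$$
Taking $b=0$ shows that $N$ is a function of $\overline Y$. Let $N_T$ be the image of $N$ under $y\mapsto e^Ty$.

Let $(R_u)_{u\in\mathbb R}$ be the norm of a two-sided three-dimensional Brownian motion, with $R_0=0$, independent of $X$. For $m>0$, set
$$T=T_m=\sup\{u\ge0:R_{-u}=m\},\qquad R^m_u=R_{u\vee(-T)},\qquad b^m_u=R^m_{u-T}-m.$$
We use two theorems of Williams [22]; see also [19, Chapters VI.3 and VII.4].

* The path $b^m$ is a Brownian motion run until it hits $-m$, continued by an independent three-dimensional Bessel process started from $0$ and shifted by $-m$.
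* If $m$ is uniform on $(0,\beta)$, then $\beta+b^m$ is a three-dimensional Bessel process started from $\beta$.

For a test function $h\ge0$, define
$$\Xi_m(h)=e^{-\gamma m}\int h\,e^{-\gamma\langle b^m\rangle}dN=\int h(e^{-T}z)\,e^{-\gamma\langle R^m\rangle(z)}N_T(dz),\tag{6}$$
$$\Psi(h)=\int_0^\infty\mathbb E\big[\exp(-e^{\gamma m}\Xi_m(h))\big]\,dm.$$

**Lemma 9.** *For every test function $g\ge0$,*
$$\mathbb E\big[M'(g)e^{-M'(g)}\big]=\int g(x)\,\Psi\big(g(x+\cdot)\big)\,dx.$$

*Proof.* Let $\mathbb P^\beta_x$ be the law of $Y^b(\cdot-x)$, where $\beta+b$ is an independent three-dimensional Bessel process started from $\beta$. The density $\beta^{-1}V_t(x)\mathbf 1_{\mathcal B_t(x)}e^{dt-\gamma Y_t(x)}$ depends only on $Y_\cdot(x)$, and it turns $V_\cdot(x)$ into this Bessel process. It is therefore the density of $\mathbb P^\beta_x$ on $\mathcal F_t$.

Since $\mathbb E[Z^\beta(A)|\mathcal F_t]=Z^\beta_t(A)$, the measures
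$$Z^\beta(dx)\,\mathbb P(d\omega)\qquad\text{and}\qquad\beta\,dx\,\mathbb P^\beta_x(d\omega)$$
agree on products of a bounded Borel set and an event of some $\mathcal F_t$. Hence they are equal.

Integrate $g(x)\exp(-M'(g\mathbf 1_{\{x\}^c}))$ against both, reading $M'$ off $\{x\}$ as the vague limit of $M'_t$ there. As $M'$ has no atoms, the first integral is $\mathbb E[Z^\beta(g)e^{-M'(g)}]$. By (5) and Williams' theorem, the second is
$$\int g(x)\int_0^\beta\mathbb E\big[\exp\big(-e^{\gamma m}\Xi_m(g(x+\cdot))\big)\big]\,dm\,dx.$$
Let $\beta\to\infty$ and use monotone convergence. ∎

**Lemma 10.** *For deterministic $T\ge0$, the measure $N_T$ has the law of $e^{G_T}N$, where $G_T$ is a continuous Gaussian field independent of $N$. As $T\to\infty$, $G_T$ converges in law, locally uniformly, to a field $G_\infty$. If $D\subset\mathbb R^d\setminus\{0\}$ is compact with nonempty interior, then*
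$$\sup_{T\ge0}\mathbb E[N_T(D)^q]<\infty\qquad\text{for all }q<1.$$

*Proof.* Use (2) with $s=T$, and split the integral defining $\langle Y_\cdot(0)\rangle$ at time $T$. This gives $N_T=e^{G_T}\widetilde N$, where $\widetilde N$ is built from $\widetilde X$ and $G_T(z)=-\gamma\overline Y_T(e^{-T}z)$. The mean and covariance of $G_T$ are
$$-2d\int_{-T}^0\big(1-k(e^uz)\big)du,\qquad 2d\int_{-T}^0\big[k(e^u(z-z'))-k(e^uz)k(e^uz')\big]du.$$
Both converge as $T\to\infty$, since the integrands are $O(e^u)$.

Furthermore, $G_T(0)=0$, and on any ball $\mathbb E[(G_T(z)-G_T(z'))^2]\le C|z-z'|$ uniformly in $T$. By (G), the fields $G_T$ are tight and $\sup_D|G_T|$ has bounded exponential moments of all orders.

Finally, $\sup_D|\langle Y_\cdot(0)\rangle|\le C\sup_{u\le C}|Y_u(0)|$ has exponential moments of all orders. The moment bound follows from Hölder's inequality, Theorem 1 and Lemma 14. ∎

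### A.2. The two-term expansion

Fix $r_0=5\sqrt d$. A Borel function $h$ is *$H$-admissible* if $0\le h\le e^H\mathbf 1_{B(0,r_0)}$, and if $h\ge e^{-H}$ on some open axis-parallel unit cube whose closure contains $0$.

Let $\sigma$ be a function on $(0,1]$ with $\sigma(0+)=0$. We denote by $\mathcal H(H,\sigma)$ the class of $H$-admissible functions such that
$$r^{-d}\int_{B(0,r)}|h-1|\le\sigma(r)\qquad\text{for all }r\le1.$$
With $R$, $G_\infty$ and $N$ independent, define
$$\Xi=\int e^{-\gamma\langle R\rangle(z)+G_\infty(z)}N(dz).$$

**Lemma 11.** *For all $m>0$ and all $H$-admissible $h$,*
$$\mathbb E[\Xi_m(h)^{1/2}]\le Ce^{H/2},\qquad\mathbb E[\Xi_m(h)^{-1}]\le Ce^H.\tag{7}$$
*If $m_n\to\infty$ and $h_n\in\mathcal H(H,\sigma)$, then $\Xi_{m_n}(h_n)\to\Xi$ in law. Moreover, $\mathbb E[\Xi^{1/2}+\Xi^{-1}]<\infty$.*

*Proof.* For $j\in\mathbb Z$, let $A_j=\{e^{-j-1}<|z|\le e^{-j}\}$, and let $\zeta_j$ be the oscillation of $R$ on $[j,j+1]$. If $j\ge-T$ and $z\in A_j$, then
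$$|\langle R^m\rangle(z)-R_j|\le L\int_{-\infty}^{j+1}e^{u-j}|R^m_u-R_j|\,du\le\omega_j:=C\sum_{i\ge0}e^{-i}\zeta_{j-i}.\tag{8}$$
Each $\zeta_j$ is at most the diameter of a Brownian path over a unit time interval. By Jensen's inequality, $\omega_j$ therefore has exponential moments of all orders, uniformly in $j$.

*Upper bound.* For $\lambda>0$ we have $\mathbb E[e^{-\lambda R_j}]\le C_\lambda(1+|j|)^{-3/2}$. Also $N_T(A_j)=N_{T+j}(A_0)$. Condition on $R$ and apply Lemma 10, then use Hölder's inequality with exponents $6/5$ and $6$. We obtain
$$\mathbb E\Big[\mathbf 1_{\{j\ge-T\}}\Big(\int_{A_j}e^{-\gamma\langle R^m\rangle}dN_T\Big)^{1/2}\Big]\le C\,\mathbb E\big[e^{\gamma(\omega_j-R_j)/2}\big]\le C(1+|j|)^{-5/4}.\tag{9}$$

The part of (6) not covered by these annuli comes from points $y=e^{-T}z$ with $e^{-1}\le|y|\le r_0$. It is at most
$$e^H\exp\Big(-\gamma m+\gamma L\sup_{[0,1]}|b^m|\Big)\,N\big(\{e^{-1}\le|y|\le r_0\}\big).$$
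By Williams' description of $b^m$, the supremum has exponential moments bounded in $m$. So this part has a moment of order $1/2$ at most $Ce^{(H-\gamma m)/2}$. Subadditivity of the square root now gives the first bound in (7).

*Lower bound.* There is an open orthant $O$ such that $h\ge e^{-H}$ on $O\cap B(0,1/2)$. Thus
$$\Xi_m(h)\ge e^{-H-\gamma R_1-\gamma\omega_1}N_T(A_1\cap O).$$
Conditioning on $R$ and applying Lemma 10 gives the second bound in (7).

*Convergence.* Let $D_J=\bigcup_{|j|\le J}A_j$. By the estimates above, the part of (6) outside $D_J$ has a moment of order $1/2$ at most $Ce^{H/2}(J^{-1/4}+e^{-\gamma m/2})$. Given $R$, the part inside $D_J$ has the law of
$$\int_{D_J}h_n(e^{-T}z)\,e^{-\gamma\langle R^{m_n}\rangle(z)+G_T(z)}N(dz),\qquad T=T_{m_n}.$$
Almost surely, $T\to\infty$ and $\langle R^{m_n}\rangle\to\langle R\rangle$ uniformly on $D_J$. Next,
$$\int_{D_J}|h_n(e^{-T}z)-1|\,dz\le C_J\,\sigma(e^{J-T})\to0.$$
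On $D_J$, the measure $N$ is at most a finite random multiple of $M'$. Hence $h_n$ may be replaced by $1$, with an error tending to $0$ in probability.

By Lemma 10, the part inside $D_J$ converges in law to the corresponding part of $\Xi$. Fatou's lemma and monotone convergence give $\mathbb E[\Xi^{1/2}]<\infty$. Letting $J\to\infty$ proves the convergence to $\Xi$. A last application of Fatou's lemma gives $\mathbb E[\Xi^{-1}]<\infty$. ∎

We can now define
$$\kappa=\mathbb E[\ln\Xi],\qquad \rho(\varepsilon,h)=\gamma\Psi(\varepsilon h)+\ln\varepsilon+\gamma_{\rm E}+\kappa.\tag{10}$$

**Proposition 12.** *For all $\varepsilon>0$ and all $H$-admissible $h$,*
$$|\rho(\varepsilon,h)|\le C(1+H+\ln_+\varepsilon).$$
*As $\varepsilon\to0$, we have $\rho(\varepsilon,h)\to0$ uniformly over each class $\mathcal H(H,\sigma)$.*

*Proof.* Let $\varepsilon\le1$. The substitution $v=\ln\varepsilon+\gamma m$ gives
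$$\gamma\Psi(\varepsilon h)+\ln\varepsilon=\int_{\ln\varepsilon}^\infty\Big(\mathbb E\big[\exp\big(-e^v\,\Xi_{(v-\ln\varepsilon)/\gamma}(h)\big)\big]-\mathbf 1_{\{v<0\}}\Big)dv.$$
Use $1-e^{-x}\le\sqrt x$ for $v<0$, and $e^{-x}\le1/x$ for $v>0$. By (7), the integrand is bounded in absolute value by $\min(1,Ce^{(H-|v|)/2})$. This proves the first claim for $\varepsilon\le1$. For $\varepsilon>1$, use $0\le\Psi(\varepsilon h)\le\Psi(h)$.

Now let $\varepsilon_n\to0$ and $h_n\in\mathcal H(H,\sigma)$. By Lemma 11 and dominated convergence, the integral tends to
$$\mathbb E\int_{\mathbb R}\big(e^{-e^v\Xi}-\mathbf 1_{\{v<0\}}\big)dv=-\gamma_{\rm E}-\mathbb E[\ln\Xi].$$
The sequences were arbitrary, so the convergence is uniform. ∎

For a test function $g\ge0$, set
$$p(g)=1-\mathbb E[e^{-M'(g)}],\qquad I(g)=\frac1\gamma\int g\,\Big(\ln\frac1g+1-\gamma_{\rm E}-\kappa\Big).$$
The functional $I$ is additive over disjoint supports. We have $p(g)=\int_0^1\mathbb E[M'(g)e^{-\lambda M'(g)}]\,d\lambda$, so Lemma 9 yields the exact identity
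$$p(g)-I(g)=\frac1\gamma\int_{\{g>0\}}g(z)\int_0^1\rho\Big(\lambda g(z),\frac{g(z+\cdot)}{g(z)}\Big)d\lambda\,dz.\tag{11}$$

*Proof of Proposition 5.* Let $D$ be an axis-parallel cube with side at least $1$ and diameter less than $r_0$. Let $\phi$ be continuous and positive on $\overline D$. By (11) and Proposition 12, for $\varepsilon\le1$,
$$|p(\varepsilon\phi\mathbf 1_D)-I(\varepsilon\phi\mathbf 1_D)|\le C\varepsilon\,\sup\phi\,\big(1+\sup|\ln\phi|\big).\tag{12}$$
At each interior point of $D$, the term $\rho$ in (11) tends to $0$. By dominated convergence, the left side of (12) is $o(\varepsilon)$. Take $\phi=1$ and $D=[0,1]^d$. ∎

### A.3. The conditional Laplace transform

Fix $a>0$ and $\Lambda$. Fix a Borel function $f$ that vanishes outside $\Lambda$ and is bounded above and below by positive constants on $\Lambda$. Put $s=at$ and
$$g(z)=\sqrt t\,f(e^{-s}z)\,e^{-\gamma Y_s(e^{-s}z)}.$$
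This function is $\mathcal F_s$-measurable, and (2) reads $\sqrt t\,M'(f)=\widetilde M'(g)$. We evaluate $p$ and $I$ at random functions by treating these functions as deterministic.

**Proposition 13.** *As $t\to\infty$,*
$$\ln\mathbb E\big[e^{-\sqrt tM'(f)}\,\big|\,\mathcal F_s\big]+I(g)\to0\qquad\text{in probability.}$$

*Proof.* For large $t$, partition $e^s\Lambda$ by a grid into congruent cubes $Q_j$ with side in $[1,2]$. Two distinct cubes are *neighbours* if their closures meet. Otherwise they are at distance at least $1$. Since $\mathbb P(E_\beta)\to1$, we may fix $\beta$ and work on $E_\beta$.

*Step 1: oscillations.* Set
$$H_s(x)=\sup_{0<|w|\le r_0}|w|^{-1/4}\,|Y_s(x+e^{-s}w)-Y_s(x)|.$$
Under $\widehat{\mathbb P}_x$, the field $w\mapsto Y_s(x+e^{-s}w)-Y_s(x)$ is Gaussian. Its increments have variance at most $2L|w-w'|$, and its mean is $\gamma L$-Lipschitz. By (G), $H_s(x)$ has exponential moments of all orders, uniformly in $s$.

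Write $Y_s=Y_{s/2}+(Y_s-Y_{s/2})$, and accordingly $H_s(x)\le H'+H''$. For the first summand, the two bounds above gain a factor $e^{-s/2}$, so $\widehat{\mathbb E}_x[H'^2]\le Ce^{-s/2}$. The variable $H''$ has bounded moments and is independent of $\mathcal B_{s/2}(x)$. By (3),
$$\widehat{\mathbb E}_x\big[(1+H_s(x))^2;\mathcal B_s(x)\big]\le C/\sqrt t.\tag{13}$$

*Step 2: all weights are small.* Let $\bar g_j=\sup_{Q_j}g$. If $e^sx\in Q_j$, then $\bar g_j\le C\sqrt t\,e^{-\gamma Y_s(x)+CH_s(x)}$. Use $|Q_j|\ge1$, Hölder's inequality with exponents $3/2$ and $3$, and (3):
$$\mathbb E\Big[\sum_j\bar g_j^{3/2};E_\beta\Big]\le Ct^{3/4}\int_\Lambda\widehat{\mathbb E}_x\big[e^{-\gamma Y_s(x)/2+CH_s(x)};\mathcal B_s(x)\big]dx\le Ct^{-1/4}.$$
Put $p_j=p(g\mathbf 1_{Q_j})$. Lemma 14 and $1-e^{-x}\le x^{3/4}$ give $p_j\le C\bar g_j^{3/4}$. Therefore
$$\max_j\bar g_j\to0,\qquad\sum_jp_j^2\to0\qquad\text{in probability.}\tag{14}$$

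*Step 3: the sum of the remainders.* Let $D$ range over all single cubes and all unions of two neighbours. We claim that
$$\mathcal E:=\sum_D|p(g\mathbf 1_D)-I(g\mathbf 1_D)|\to0\qquad\text{in probability.}\tag{15}$$
Each point belongs to at most $3^d$ sets $D$. For $z=e^sx\in D$, the function
$$h_{z,D}=(g\mathbf 1_D)(z+\cdot)/g(z)$$
is $C(1+H_s(x))$-admissible.

Fix $\delta\in(0,1)$. By the theorems of Lebesgue and Egorov, there is a set $\Lambda_\delta\subset\Lambda$ with $|\Lambda\setminus\Lambda_\delta|\le\delta$ on which $r^{-d}\int_{B(x,r)}|f-f(x)|\to0$ uniformly as $r\to0$. Call $x$ *good* if:

* $x\in\Lambda_\delta$;
* $e^sx$ is at distance more than $\delta$ from the boundary of its cube;
* $H_s(x)\le1/\delta$.

If $x$ is good and $|w|\le\delta$, then
$$h_{z,D}(w)=\frac{f(x+e^{-s}w)}{f(x)}\,e^{-\gamma(Y_s(x+e^{-s}w)-Y_s(x))},$$
and the exponent is at most $\gamma|w|^{1/4}/\delta$ in absolute value. So, for good $x$, all the $h_{z,D}$ lie in one class $\mathcal H(H,\sigma)$, which depends on $\delta$ but not on $t$.

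By Proposition 12, there is $\varepsilon_\delta\in(0,1]$ such that $|\rho(\varepsilon,h_{z,D})|\le\delta$ for good $x$ and $\varepsilon\le\varepsilon_\delta$. For the other points we use $|\rho|\le C(1+H_s(x))$. Then (11) gives
$$\mathbb E\big[\mathcal E;\,E_\beta,\ \max_j\bar g_j\le\varepsilon_\delta\big]\le C\sqrt t\int_\Lambda\widehat{\mathbb E}_x\big[\delta+(1+H_s(x))\mathbf 1_{\{x\text{ not good}\}};\mathcal B_s(x)\big]dx.$$
The first two conditions fail on a deterministic set of volume at most $C\delta$. When the third fails, $1+H_s(x)\le\delta(1+H_s(x))^2$. By (13), the right side is at most $C\delta$, with $C$ independent of $\delta$ and $t$. Together with (14), this proves (15).

*Step 4: dependence between cubes.* Put $U_j=1-\exp(-\widetilde M'(g\mathbf 1_{Q_j}))$. For neighbours $i$ and $j$,
$$\mathbb E[U_iU_j|\mathcal F_s]=p(g\mathbf 1_{Q_i})+p(g\mathbf 1_{Q_j})-p(g\mathbf 1_{Q_i\cup Q_j}).$$
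Since $I$ is additive, the sum of these quantities is at most $C\mathcal E$. Likewise $|\sum_jp_j-I(g)|\le\mathcal E$.

By (14), Lemma 16 applies conditionally on $\mathcal F_s$ with probability tending to $1$. It gives
$$\Big|\ln\mathbb E\Big[\prod_j(1-U_j)\Big|\mathcal F_s\Big]+I(g)\Big|\le C\Big(\sum_jp_j^2+\mathcal E\Big).$$
The right side tends to $0$ in probability, and the product equals $e^{-\sqrt tM'(f)}$. ∎

### A.4. Proof of Theorem 3

We first use a centering that is $\mathcal F_{at}$-measurable:
$$\widetilde\Delta_{t,a}(f)=\sqrt t\,\Big(M'(f)-M'_{at}(f)+\frac{\ln t+2\kappa}{2\gamma}M_{at}(f)\Big).$$

*Step 1: one time.* Let $f$ be as in Section A.3, and $s=at$. A change of variables gives
$$I(g)=\sqrt t\,M'_s(f)-\frac{\sqrt t\,(\ln t+2\kappa)}{2\gamma}M_s(f)-\frac{\sqrt t}\gamma M_s(\psi(f)).$$
By Proposition 13 and Lemma 15,
$$\ln\mathbb E\big[e^{-\widetilde\Delta_{t,a}(f)}\big|\mathcal F_{at}\big]=\frac{\sqrt t}{\gamma}M_{at}(\psi(f))+o_{\mathbb P}(1)=\frac{M'(\psi(f))}{\sqrt{\pi da}}+o_{\mathbb P}(1).\tag{16}$$

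Any test function can be written $f=f^{(1)}-f^{(2)}$, with both terms as in Section A.3 for the same $\Lambda$. Apply (16) to $\lambda_1f^{(1)}+\lambda_2f^{(2)}$. Every sequence of times has a subsequence along which (16) holds almost surely for all rational $\lambda_1,\lambda_2>0$. By convexity it then holds for all $\lambda_1,\lambda_2>0$.

This convergence of Laplace transforms implies weak convergence of the conditional laws of $(\widetilde\Delta_{t,a}(f^{(1)}),\widetilde\Delta_{t,a}(f^{(2)}))$. Indeed, after tilting by $e^{-x_1-x_2}$, the transforms converge near the origin, so the tilted laws converge weakly. The original laws then converge vaguely, and their limit is the probability measure given by (4).

Consequently, for every test function $f$,
$$\mathbb E\big[e^{i\widetilde\Delta_{t,a}(f)}\big|\mathcal F_{at}\big]\to\varphi_a(f):=\exp\Big(\frac{M'(\chi(f))}{\sqrt{\pi da}}\Big)\qquad\text{in probability.}\tag{17}$$

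*Step 2: several times.* Suppose that $\varphi$ is bounded and $\mathcal F_\infty$-measurable, and that $|\xi_t|\le1$. Martingale convergence gives
$$\mathbb E[\varphi\,\xi_t|\mathcal F_{at}]-\varphi\,\mathbb E[\xi_t|\mathcal F_{at}]\to0\qquad\text{in }L^1.\tag{18}$$
For $a<a'$, the variable $J=\widetilde\Delta_{t,a}(f)-\widetilde\Delta_{t,a'}(f)$ is $\mathcal F_{a't}$-measurable. Conditioning first on $\mathcal F_{a't}$ and using (17) and (18), we get
$$\varphi_a(f)=\varphi_{a'}(f)\,\mathbb E[e^{iJ}|\mathcal F_{at}]+o_{\mathbb P}(1).$$
Since $\varphi_{a'}(f)\ne0$, it follows that $\mathbb E[e^{iJ}|\mathcal F_{at}]\to\varphi_a(f)/\varphi_{a'}(f)$ in probability.

By linearity in $f$, it suffices to treat sums with $a_1<\dots<a_n$. Put $F_l=f_1+\dots+f_l$. Then
$$\sum_{l\le n}\widetilde\Delta_{t,a_l}(f_l)=\sum_{l<n}\big(\widetilde\Delta_{t,a_l}-\widetilde\Delta_{t,a_{l+1}}\big)(F_l)+\widetilde\Delta_{t,a_n}(F_n).$$
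Condition successively on $\mathcal F_{a_nt},\dots,\mathcal F_{a_1t}$, using (18) each time. This yields, in probability,
$$\mathbb E\Big[e^{i\sum_l\widetilde\Delta_{t,a_l}(f_l)}\Big|\mathcal F_{a_1t}\Big]\to\varphi_{a_n}(F_n)\prod_{l<n}\frac{\varphi_{a_l}(F_l)}{\varphi_{a_{l+1}}(F_l)}=\mathbb E\Big[e^{i\sum_l\mathcal S_{1/\sqrt{a_l}}(f_l)}\Big|X\Big].$$
One more use of (18) gives stable convergence of $\widetilde\Delta$.

*Step 3: the centering.* By (17), $\widetilde\Delta_{t,1}(f)$ is tight. Since $M_t(f)=O_{\mathbb P}(t^{-1/2})$ by Lemma 15, we have $M'(f)-M'_t(f)=O_{\mathbb P}(t^{-1/2}\ln t)$. Insert this estimate, at time $\sqrt t$, into Lemma 15:
$$\sqrt{\pi t/2}\,M_t(f)=M'(f)+O_{\mathbb P}(t^{-1/8}).$$
Therefore $\Delta_{t,a}(f)-\widetilde\Delta_{t,a}(f)=O_{\mathbb P}(t^{-1/8}\ln t)$, which completes the proof. ∎

### A.5. Proof of Proposition 6

Here $\gamma=\sqrt2$. We use three known facts about the subcritical chaos $M^\alpha$.

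1. Its law depends only on the covariance of the field, and not on the approximation [21].
2. For the present kernels, $M^\alpha/(\gamma-\alpha)\to2M'$ weakly in probability as $\alpha\uparrow\gamma$ ([17, Theorem 3.1]; see also [12]).
3. For the field on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with covariance $K^{\mathbb T}(x)=-\ln|e^{ix}-1|$, the total mass has the law of $2\pi\,\mathbf e^{-\alpha^2/2}/\Gamma(1-\alpha^2/2)$, where $\mathbf e$ is a standard exponential variable. This is the Fyodorov–Bouchaud formula, proved by Remy [18].

We compare the two fields through their Fourier coefficients, as is also done in [4]. Let $X^\circ$ be the field on $\mathbb T$ obtained by periodizing the kernels $K_t$. On arcs of length at most $2\pi-1$ it has the same law as $X$. It therefore has a critical measure $M^\circ$, which satisfies fact 2.

Write $K=K_\infty$, $v=\frac1{2\pi}\int K$, and $c_k=\int_0^1(k(u)-1)\,du/u$. For $n\ne0$,
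$$\widehat K(n)=\frac1{|n|}\int_0^{|n|}\widehat k\ \le\ \frac\pi{|n|}=\widehat{K^{\mathbb T}}(n).$$
Thus $K^{\mathbb T}+v-K$ is positive definite on $\mathbb T$. It is Lipschitz and equals $v-c_k$ at the origin. Let $G$ be a continuous Gaussian field with this covariance, independent of $X^\circ$.

The field $X^\circ+G$ has covariance $K^{\mathbb T}+v$. Apply facts 1 and 3, divide by $2(\gamma-\alpha)$, and let $\alpha\uparrow\gamma$. We find
$$M^\circ(\phi)\overset{\rm law}=\sqrt2\,\pi\,\xi/\mathbf e,\qquad\phi=e^{\sqrt2G-(v-c_k)},\qquad\xi=e^{\sqrt{2v}\,\mathbf n-v},\tag{19}$$
where $\mathbf n$ is a standard Gaussian variable independent of $\mathbf e$. Note that $\mathbb E[\phi\ln\phi]=v-c_k$ and $\mathbb E[\xi\ln\xi]=v$.

Cut $\mathbb T$ into three equal arcs $D_j$, and put $U_j=1-\exp(-\varepsilon M^\circ(\phi\mathbf 1_{D_j}))$. Given $G$, the estimate (12) and its $o(\varepsilon)$ refinement apply to each arc and to each union of two arcs. The bound in (12) is integrable in $G$. As in Step 4 of Section A.3, we deduce $\mathbb E[U_iU_j]=o(\varepsilon)$ for $i\ne j$. Bonferroni's inequalities then give
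$$1-\mathbb E[e^{-\varepsilon M^\circ(\phi)}]=\sqrt2\,\pi\varepsilon\Big(\ln\frac1\varepsilon-(v-c_k)+1-\gamma_{\rm E}-\kappa\Big)+o(\varepsilon).$$

On the other hand, the series of the modified Bessel function of order one gives
$$1-\mathbb E[e^{-y/\mathbf e}]=y\big(\ln(1/y)+1-2\gamma_{\rm E}+r(y)\big),$$
with $r(0+)=0$ and $|r(y)|\le C(1+\ln_+y)$. By (19),
$$1-\mathbb E[e^{-\varepsilon M^\circ(\phi)}]=\sqrt2\,\pi\varepsilon\Big(\ln\frac1\varepsilon-\ln(\sqrt2\,\pi)-v+1-2\gamma_{\rm E}\Big)+o(\varepsilon).$$
Comparing the two expansions yields $\kappa=\gamma_{\rm E}+\ln(\sqrt2\,\pi)+c_k$. ∎

## Appendix B: Auxiliary results

### B.1. Barrier estimates

The next lemma is known [7, Corollary 6]. We include a short first-moment proof, in the spirit of [12], that uses only the assumptions of Section 2.

**Lemma 14.** *We have $\mathbb E[M'(\Lambda)^q]<\infty$ for $0<q<1$.*

*Proof.* For $n\in\mathbb N$, let $O_n(x)$ be the supremum of $|Y_u(y)-Y_n(x)|$ over $u\in[n,n+1]$ and $|y-x|\le e^{-n}$. By (G), it has bounded exponential moments of all orders under $\widehat{\mathbb P}_x$.

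Suppose that $\min_{\overline\Lambda}V_t$ first vanishes at a time in $(n,n+1]$. Then $\mathcal B_n(x)\cap\{V_n(x)\le O_n(x)\}$ holds on a subset of $\Lambda$ of volume at least $e^{-dn}/C$. Change the measure at time $n+1$, then use Hölder's inequality and (3):
$$\mathbb P(E_\beta^c)\le Ce^{-\gamma\beta}\sum_{n\ge0}\widehat{\mathbb E}_0\big[e^{(2\gamma+1)O_n(0)-V_n(0)};\mathcal B_n(0)\big]\le C(1+\beta)e^{-\gamma\beta}\sum_{n\ge0}(1+n)^{-5/4}.$$
Finally, $\mathbb P(M'(\Lambda)>u)\le\mathbb P(E_\beta^c)+\beta|\Lambda|/u$. Take $\beta=\gamma^{-1}\ln u$. ∎

We also need a rate in the Seneta–Heyde theorem of [7]. The method of conditional moments is that of [2, 12, 14]. On the circle, a stronger estimate is proved in [4].

**Lemma 15.** *For every test function $f$,*
$$\sqrt{\pi t/2}\,M_t(f)=M'_{\sqrt t}(f)+O_{\mathbb P}(t^{-1/8}).$$
*In particular, $\sqrt{\pi t/2}\,M_t(f)\to M'(f)$ in probability.*

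*Proof.* We may assume that $f\ge0$ is supported in $\Lambda$. Fix $\beta$, let $t\ge4$, and put $s=\sqrt t$. Set
$$w_t(x)=e^{dt-\gamma Y_t(x)}\mathbf 1_{\mathcal B_t(x)},\qquad W_t=\int fw_t.$$
Let $q_u(v)$ be the probability that a Brownian motion started at $v>0$ stays positive up to time $u$. Then
$$\mathbb E[w_t(x)|\mathcal F_r]=w_r(x)\,q_{t-r}(V_r(x)),\qquad|\sqrt{\pi u/2}\,q_u(v)-v|\le\frac{Cv^3}u,\qquad q_u(v)\le\frac{C(1+v)}{\sqrt{1+u}}.$$

The second moment of the Bessel process gives $\widehat{\mathbb E}_x[V_s(x)^3;\mathcal B_s(x)]=\beta(\beta^2+3s)$. Since also $\mathbb E[W_t]\le C/\sqrt t$, we obtain
$$\mathbb E\big|\sqrt{\pi t/2}\;\mathbb E[W_t|\mathcal F_s]-Z^\beta_s(f)\big|\le Cs/t.$$

Given $\mathcal F_s$, the variables $w_t(x)$ and $w_t(y)$ are independent if $|x-y|\ge e^{-s}$. Otherwise, they are independent given $\mathcal F_r$, where $r=t\wedge\ln(1/|x-y|)$. The Cauchy–Schwarz inequality and (3) then give
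$$\mathbb E[w_t(x)w_t(y)]\le\mathbb E\big[w_r(0)^2q_{t-r}(V_r(0))^2\big]\le\frac{Ce^{dr}}{r^{3/2}(1+t-r)}.$$
Integrating over $|x-y|<e^{-s}$, we get
$$t\,\mathbb E[\operatorname{Var}(W_t|\mathcal F_s)]\le Ct\Big(\int_s^t\frac{dr}{r^{3/2}(1+t-r)}+t^{-3/2}\Big)\le Ct^{-1/4}.$$
Hence $\mathbb E|\sqrt{\pi t/2}\,W_t-Z^\beta_s(f)|\le Ct^{-1/8}$.

On $E_\beta$, we have $W_t=M_t(f)$ and $Z^\beta_s(f)=M'_s(f)+\beta W_s$. As $\mathbb E[W_s]\le Ct^{-1/4}$ and $\mathbb P(E_\beta)\to1$, the lemma follows. ∎

### B.2. Products of locally dependent variables

The last lemma is an inequality of Suen's type (see [9]). Its proof is the induction used for the Lovász local lemma.

**Lemma 16.** *Let $(U_j)$ be $[0,1]$-valued random variables indexed by a finite graph with degrees at most $n$. Assume that two disjoint subfamilies are independent whenever no edge joins them. If $p_j=\mathbb E[U_j]\le1/(8n)$ for all $j$, then*
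$$\Big|\ln\mathbb E\prod_j(1-U_j)+\sum_jp_j\Big|\le C_n\Big(\sum_jp_j^2+\sum_{i\sim j}\mathbb E[U_iU_j]\Big).$$

*Proof.* Write $\Pi_A=\prod_{i\in A}(1-U_i)$ and $z_A=\mathbb E[\Pi_A]$. For $j\notin A$, set
$$q=1-z_{A\cup\{j\}}/z_A=\mathbb E[U_j\Pi_A]/z_A.$$
We show by induction on $|A|$ that $q\le2p_j$, which also keeps all the $z_A$ positive. For any $B\subset A$ with $|B|\le2n$, the induction hypothesis gives
$$z_A\ge\Big(1-2\sum_{i\in B}p_i\Big)z_{A\setminus B}\ge\tfrac12z_{A\setminus B}.\tag{20}$$
Let $A'$ be $A$ with the neighbours of $j$ removed. Then $q\le p_jz_{A'}/z_A\le2p_j$, which closes the induction. The first inequality in (20) gives, more precisely,
$$q\le p_j\Big(1+4\sum_{i\sim j}p_i\Big).$$

For a lower bound, use $\Pi_A\ge\Pi_{A'}(1-\sum_{i\sim j}U_i)$. In $\mathbb E[U_iU_j\Pi_{A'}]$, discard the factors indexed by neighbours of $i$. Independence and (20) bound this expectation by $2z_A\,\mathbb E[U_iU_j]$. Since $z_{A'}\ge z_A$,
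$$q\ge p_j-2\sum_{i\sim j}\mathbb E[U_iU_j].$$
Finally, $|\ln(1-q)+q|\le4p_j^2$. Add the indices one at a time and sum these estimates, using $2p_ip_j\le p_i^2+p_j^2$. ∎
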